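\documentclass[11pt, letterpaper, oneside, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\li}{L_{\infty}}
\newcommand{\CM}{C^{\infty}(M)}
\newcommand{\QA}{Q_{A[1]}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[$L_\infty$-actions of Lie algebroids: a short proof]
{$L_\infty$-actions of Lie algebroids:\\ a short proof of the Brahic--Zambon theorem}
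\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brahic and Zambon showed that the $\li$-actions of a Lie $n$-algebroid $A\to M$ on an
N-manifold $\cM$ correspond bijectively to the homological vector fields on
$A[1]\times_M\cM$ lying over the one of $A[1]$. We give a short proof in the same
generality. The equations of an $\li$-morphism are obtained all at once, by squaring one
vector field and restricting it to the zero section. No local frames and no extensions to
a larger space are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An action of a Lie algebra on a manifold can be recorded either as a morphism into the
vector fields or as a Chevalley--Eilenberg differential. Brahic and Zambon \cite{BZ} proved
the homotopy version of this fact for Lie $n$-algebroids. They used it to recognize the
structure equations of Lie algebroid extensions, of representations up to homotopy and of
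transitive Courant algebroids as those of $\li$-morphisms. This note gives a simpler proof
of their theorem.

\subsection*{The main construction}
Fix a Lie $n$-algebroid $A\to M$, with homological vector field $\QA$, and an N-manifold
$\cM$ whose body is $M$. The statement is the following \cite[Thm.~2.13]{BZ}.

\begin{thm*}
The $\li$-actions of $A$ on $\cM$ are in bijection with the homological vector fields on
$\cN:=A[1]\times_M\cM$ that project to $\QA$.
\end{thm*}

Here is the plan of the proof. View $\cN$ as a vector bundle over $\cM$, and let $Q$ be any
degree $1$ vector field on $\cN$ projecting to $\QA$. Take the iterated brackets of $Q$
with the contractions by sections of $A[1]$. Along the zero section, their vertical parts
are the multibrackets $\ell$ of $A$, and their tangential parts form the candidate action
$\phi_Q$. Passing between $Q$ and $\phi_Q$ is linear algebra. The substance of the theorem
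is that $Q^2=0$ exactly when $\phi_Q$ is an $\li$-morphism.

To see this, take a degree zero section $s$ depending on nilpotent parameters, and put
$v=\ell(e^s)$. After translation by $s$, the vector field $Q-\iota_v$ is \emph{tangent} to
the zero section, and restricts there to $\phi_Q(e^s)$. Restriction commutes with squaring,
so the identity
\[
(Q-\iota_v)^2=Q^2-[Q,\iota_v]
\]
turns into
\[
\phi_Q(e^s)^2=\phi_{Q^2}(e^s)-\phi_Q\bigl(\ell(e^s)\,e^s\bigr).
\]
This is the $\li$-morphism equation, in all arities, with error term $\phi_{Q^2}$.

\bigskip
\noindent{\bf Comparison with the literature}:
The proof in \cite{BZ} follows the one of Mehta--Zambon \cite{MZ} for $\li$-algebras, and
starts by writing $Q=\QA|_{\cN}+X$. Unless the anchor vanishes, neither summand is tangent
to $\cN$. One therefore moves to the product $A[1]\times\cM$ and extends $X$ by means of a
local frame. The two sides of the morphism equation are then identified, on elements of
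that frame, by two separate expansions of the iterated Jacobi identity
\cite[Lemma~2.9, Prop.~2.11]{BZ}. We subtract $\iota_v$ from $Q$ instead of $\QA$. As
$\iota_v$ is a vector field on $\cN$ and is invariant under translations, none of these
steps is needed. The bijection we obtain is the same.

There are also algebraic approaches to statements of this type. In Huebschmann's treatment
of sh Lie--Rinehart algebras by twisting cochains \cite{Hue}, the differential is again a
sum of two operators. They are defined only on a larger algebra of forms, and one has to
show that their sum descends. Vitagliano \cite[Cor.~4.14]{Vit} proves a more general
correspondence after developing a calculus of multiderivations. It is phrased in terms of
flat connections and, as observed in \cite{BZ}, leaves the comparison with $\li$-morphisms
to be done. We use neither a descent argument nor multiderivations.

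Two further results bear on the direction from $Q$ to the action. The higher anchors of an
$\li$-algebroid are known to form a morphism: see \cite{Vor3} for the statement in terms of
$Q$-manifolds, and \cite[\S3.1]{CJ} for the equations in components. Bandiera
\cite[eq.~(1.1), Thm.~1.1]{Ban} shows by homotopy transfer that the components
complementary to the higher derived brackets form an $\li$-morphism. We do not rely on
either result.

Our tools are due to Th.~Voronov \cite{Vor1,Vor2}: the higher derived brackets, the use of
the subalgebra $\ker P$, and the testing of identities on a single even argument. Indeed
Prop.~\ref{prop:key} is a tangential counterpart of his theorem that the Jacobiators of the
derived brackets of an odd element $\Delta$ are the derived brackets of $\Delta^2$
\cite[Thm.~1]{Vor1}. Composing $P$ with the exponential of an inner derivation is also a
known device, see for instance \cite{FZ}. The contribution of this note is to reduce the
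theorem, with these tools, to the expansion of $(Q-\iota_v)^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{$\li$}{L-infinity}-actions}\label{sec:actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes notation and recalls the objects in the theorem. The conventions are
those of \cite{BZ}, see Appendix~\ref{app}. We write $C(\cdot)$ for functions and
$\vX(\cdot)$ for vector fields. All elements are taken to be homogeneous.

Put $L:=\Gamma(A[1])$, which is concentrated in negative degrees, and let $SL$ be its
graded symmetric algebra over $\RR$. Each $s\in L$ gives a vector field $\iota_s$ on
$A[1]$, acting on $C(A[1])=\Gamma(S(A[1]^*))$ by contraction. Since
$[\iota_s,\iota_{s'}]=0$, the formula
\begin{equation}\label{eq:dot}
Y\cdot(s_1\cdots s_k):=[\dots[[Y,\iota_{s_1}],\iota_{s_2}],\dots,\iota_{s_k}],
\qquad Y\cdot 1:=Y,
\end{equation}
defines a right action of the algebra $SL$ on vector fields. The \emph{vertical part} of
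$Y\in\vX(A[1])$ is the section $P(Y)\in L$ determined by
\[
\iota_{P(Y)}\xi=(Y\xi)|_M\qquad\text{for all }\xi\in\Gamma(A[1]^*).
\]
The homological vector field $\QA$ encodes the multibrackets $\ell\colon SL\to L$ and the
anchor $\rho$ of $A$ by
\begin{equation}\label{eq:QA}
\ell(w)=P(\QA\cdot w),\qquad \rho(a)f=\iota_a\QA f.
\end{equation}
Here and below $w\in SL$, $f\in\CM$, and $a\in\Gamma(A_0[1])$ is an element of $L$ of
degree $-1$. For degree reasons $\ell(1)=0$.

Given $s_1,\dots,s_k\in L$ and $I\subset\{1,\dots,k\}$, let $s_I$ be the product of the
$s_i$ with $i\in I$, in increasing order. For complementary subsets $I,J$, let
$\epsilon(I,J)$ be the Koszul sign in $s_Is_J=\epsilon(I,J)\,s_1\cdots s_k$. For a linear
map $\phi\colon SL\to\vX(\cM)$ of degree $1$ and $k\ge0$, set
\begin{equation}\label{eq:E}
E_\phi(s_1,\dots,s_k):=\sum_{I\sqcup J=\{1,\dots,k\}}\epsilon(I,J)
\Bigl(\phi\bigl(\ell(s_I)s_J\bigr)
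+\tfrac12(-1)^{|s_I|}\bigl[\phi(s_I),\phi(s_J)\bigr]\Bigr),
\end{equation}
where $I$ or $J$ may be empty. A \emph{curved $\li$-morphism}
$\Gamma(A)\rightsquigarrow\vX(\cM)$ is such a map $\phi$ with $E_\phi=0$.

\begin{defi}[{\cite[Def.~1.1]{BZ}}]\label{def:action}
A curved $\li$-morphism $\phi$ is an \emph{$\li$-action of $A$ on $\cM$} if
\begin{itemize}
\item[i)] $\phi(s_1\cdots s_k)$ is $\CM$-linear in each $s_i$,
\item[ii)] $\phi(a)f=\rho(a)f$ for all $a\in\Gamma(A_0[1])$ and $f\in\CM$,
\item[iii)] $\phi(1)f=0$ for all $f\in\CM$.
\end{itemize}
\end{defi}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We match the data in \S\ref{sec:I} and the equations in \S\ref{sec:II}. The theorem follows
in \S\ref{sec:statement}.

The algebra of functions on $\cN=A[1]\times_M\cM$ is
\[
C(\cN)=C(A[1])\otimes_{\CM}C(\cM),
\]
and we regard both factors as subalgebras. Let $\varepsilon\colon\cM\to\cN$ be the zero
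section. The algebra morphism $\varepsilon^*\colon C(\cN)\to C(\cM)$ is the identity on
$C(\cM)$, and its kernel is the ideal generated by $\Gamma(A[1]^*)$.

Let $\fp\subset\vX(\cN)$ be the graded Lie algebra of vector fields that project to $A[1]$,
that is, preserve $C(A[1])$. It contains the contractions $\iota_s$, extended so as to
annihilate $C(\cM)$. Hence \eqref{eq:dot} defines an action of $SL$ on $\fp$. Every
$Y\in\fp$ has a vertical and a \emph{tangential} part,
\[
P(Y):=P\bigl(Y|_{C(A[1])}\bigr)\in L,\qquad
T(Y):=\varepsilon^*\circ Y|_{C(\cM)}\in\vX(\cM).
\]
For example $P(\iota_s)=s$ and $T(\iota_s)=0$. We define
\begin{equation}\label{eq:phi}
\phi_Y\colon SL\to\vX(\cM),\qquad \phi_Y(w):=T(Y\cdot w).
\end{equation}
By a \emph{lift} of $\QA$ we mean a degree $1$ vector field $Q$ on $\cN$, homological or
not, with $Q|_{C(A[1])}=\QA$. By \eqref{eq:QA}, every lift satisfies $P(Q\cdot w)=\ell(w)$.

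\subsection{Part I of the proof: the data}\label{sec:I}
The following lemma takes the place of \cite[Lemmas 2.2 and 2.4]{BZ}.

\begin{lemma}\label{lem:data}
\leavevmode
\begin{itemize}
\item[a)] For $Y\in\fp$, we have $\phi_Y=0$ if and only if $Y$ annihilates $C(\cM)$.
\item[b)] The map $Q\mapsto\phi_Q$ is a bijection from the lifts of $\QA$ to the degree $1$
linear maps $SL\to\vX(\cM)$ satisfying i), ii), iii) of Def.~\ref{def:action}.
\end{itemize}
\end{lemma}

\begin{proof}
A function $g\in C(\cN)$ is a polynomial along the fibers of $\cN\to\cM$, with coefficients
\[
\la w,g\ra:=\varepsilon^*\iota_{s_1}\cdots\iota_{s_k}g\in C(\cM),\qquad w=s_1\cdots s_k.
\]
As $A$ has finite rank, $g\mapsto\la\,\cdot\,,g\ra$ identifies the functions of degree $m$
with the $\CM$-multilinear maps $SL\to C(\cM)$ of degree $m$. (No infinite sums arise,
since such a map vanishes on $S^kL$ for $k>m$.) This identification is $C(\cM)$-linear.
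Therefore the derivations $X\colon C(\cM)\to C(\cN)$ correspond bijectively to the
$\CM$-multilinear maps $SL\to\vX(\cM)$ of the same degree, by
\begin{equation}\label{eq:X}
\phi(w)b=(-1)^{k+|X||w|}\la w,Xb\ra,\qquad w\in S^kL,\ b\in C(\cM).
\end{equation}
Since $\iota_sb=0$, we have $[Y,\iota_s]b=-(-1)^{|Y||s|}\iota_sYb$. Iterating this shows
that $X=Y|_{C(\cM)}$ corresponds to $\phi_Y$, which proves a).

A derivation of the tensor product $C(\cN)$ is the same as a pair of derivations, from the
two factors to $C(\cN)$, that agree on $\CM$. So a lift of $\QA$ is the same as a degree
$1$ derivation $X$ with $Xf=\QA f$ for all $f\in\CM$. These two functions have degree $1$,
so they are equal precisely when their coefficients agree at $w=1$ and at all
$w=a\in\Gamma(A_0[1])$. The coefficients of $Xf$ are $\phi(1)f$ and $\phi(a)f$, by
\eqref{eq:X}. Those of $\QA f$ are $0$ and $\rho(a)f$, by \eqref{eq:QA}. Thus the condition
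on $X$ amounts to iii) and ii), which proves b).
\end{proof}

\subsection{Part II of the proof: the equations}\label{sec:II}
A vector field without vertical part is tangent to the zero section:

\begin{lemma}\label{lem:tangent}
If $Y\in\fp$ and $P(Y)=0$, then $\varepsilon^*\circ Y=T(Y)\circ\varepsilon^*$. Consequently
$T([Y,Y'])=[T(Y),T(Y')]$ for all $Y,Y'\in\ker P$.
\end{lemma}

\begin{proof}
Both sides of the first identity are derivations along $\varepsilon^*$. They agree on
$C(\cM)$ by the definition of $T$, and both vanish on $\Gamma(A[1]^*)$ because $P(Y)=0$.
These functions generate $C(\cN)$. The second identity follows by using the first one
twice.
\end{proof}

\begin{prop}\label{prop:key}
For every lift $Q$ of $\QA$ and all $s_1,\dots,s_k\in L$, $k\ge0$,
\[
\phi_{Q^2}(s_1\cdots s_k)=E_{\phi_Q}(s_1,\dots,s_k).
\]
\end{prop}

\begin{proof}
Write $\phi=\phi_Q$. Let $\Lambda$ be the graded commutative algebra on generators
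$t_1,\dots,t_k$ with $|t_i|=-|s_i|$ and $t_i^2=0$. Tensor all spaces on the right with
$\Lambda$, and extend all operations by the Koszul sign rule. Multilinear identities, such
as those of Lemma~\ref{lem:tangent}, remain valid. The element $s:=\sum_is_it_i$ is
nilpotent of degree $0$. So $Y\mapsto Y\cdot e^s$, the exponential of the derivation
$[\,\cdot\,,\iota_s]$, is a Lie algebra automorphism of $\fp\otimes\Lambda$. It fixes all
contractions.

Consider the degree $1$ elements
\[
v:=\ell(e^s)=P(Q\cdot e^s),\qquad Z:=(Q-\iota_v)\cdot e^s=Q\cdot e^s-\iota_v.
\]
Then $P(Z)=0$ and $T(Z)=\phi(e^s)$. Since $[\iota_v,\iota_v]=0$,
\[
\tfrac12[Z,Z]=\bigl(Q^2-[Q,\iota_v]\bigr)\cdot e^s=Q^2\cdot e^s-Q\cdot(v\,e^s).
\]
Applying $T$ and using Lemma~\ref{lem:tangent}, we obtain
\begin{equation}\label{eq:key}
\phi_{Q^2}(e^s)=\phi\bigl(\ell(e^s)\,e^s\bigr)+\tfrac12\bigl[\phi(e^s),\phi(e^s)\bigr].
\end{equation}

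It remains to read off the coefficient of $t_k\cdots t_1$. We have
$e^s=\prod_i(1+s_it_i)=\sum_Is_It_I$, where $t_I$ is the product of the $t_i$ with $i\in I$
in decreasing order. Moving $t_I$ past $s_Jt_J$, which has degree $0$, and past
$\phi(s_J)t_J$, which has degree $1$, the right side of \eqref{eq:key} becomes
\[
\sum_{I,J}\Bigl(\phi\bigl(\ell(s_I)s_J\bigr)
+\tfrac12(-1)^{|s_I|}\bigl[\phi(s_I),\phi(s_J)\bigr]\Bigr)t_Jt_I.
\]
Only complementary $I,J$ contribute to the coefficient, and for these
$t_Jt_I=\epsilon(I,J)\,t_k\cdots t_1$. So the coefficient is $E_\phi(s_1,\dots,s_k)$ on the
right of \eqref{eq:key}, and it is $\phi_{Q^2}(s_1\cdots s_k)$ on the left.
\end{proof}

\subsection{Statement of the main theorem}\label{sec:statement}

\begin{thm}[Brahic--Zambon]\label{thm:main}
For any Lie $n$-algebroid $A\to M$ and any N-manifold $\cM$ with body $M$, the map
$Q\mapsto\phi_Q$ of \eqref{eq:phi} is a bijection between
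\begin{enumerate}
\item homological vector fields $Q$ on $\cN=A[1]\times_M\cM$ making $\cN\to A[1]$ a
morphism of $Q$-manifolds,
\item $\li$-actions of $A$ on $\cM$.
\end{enumerate}
\end{thm}

\begin{proof}
The vector fields in (1) are the lifts $Q$ of $\QA$ with $Q^2=0$. By
Lemma~\ref{lem:data}~b), it suffices to show that a lift has square zero exactly when
$E_{\phi_Q}=0$. The vector field $Q^2=\frac12[Q,Q]$ annihilates $C(A[1])$, because
$\QA^2=0$. Hence, by Lemma~\ref{lem:data}~a) and Prop.~\ref{prop:key},
\[
Q^2=0\iff Q^2|_{C(\cM)}=0\iff\phi_{Q^2}=0\iff E_{\phi_Q}=0.\qedhere
\]
\end{proof}

Formula \eqref{eq:phi} is the description of the action given in \cite[Rem.~2.8]{BZ}, so
the two bijections coincide. We also recover the version in which a homological vector
field on $\cM$ is prescribed \cite[Thm.~2.15]{BZ}.

\begin{cor}
Let $Q_{\cM}$ be a homological vector field on $\cM$ annihilating $\CM$. Under
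Thm.~\ref{thm:main}, the actions with $\phi(1)=Q_{\cM}$ correspond to those $Q$ for which
$\varepsilon\colon(\cM,Q_{\cM})\to(\cN,Q)$ is also a morphism of $Q$-manifolds.
\end{cor}

\begin{proof}
We have $P(Q)=\ell(1)=0$, so $\varepsilon^*\circ Q=\phi_Q(1)\circ\varepsilon^*$ by
Lemma~\ref{lem:tangent}. The claim follows since $\varepsilon^*$ is surjective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example: Lie algebroids}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We illustrate Prop.~\ref{prop:key} in low arities.

\begin{ex}
Let $A$ be a Lie algebroid, so that the only multibracket is $\ell(ab)=[a,b]_A$. Let $Q$ be
a lift of $\QA$, and put $\phi=\phi_Q$ and $Q_{\cM}=\phi(1)$. For $a,b,c\in L$ we get
\begin{align*}
\phi_{Q^2}(1)&=Q_{\cM}^2,\\
\phi_{Q^2}(a)&=[Q_{\cM},\phi(a)],\\
\phi_{Q^2}(ab)&=[Q_{\cM},\phi(ab)]+\phi([a,b]_A)-[\phi(a),\phi(b)],\\
\phi_{Q^2}(abc)&=[Q_{\cM},\phi(abc)]
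+\sum_{\mathrm{cyclic}}\Bigl(\phi\bigl([a,b]_A\,c\bigr)-[\phi(a),\phi(bc)]\Bigr).
\end{align*}
When $Q^2=0$, the first line says that $Q_{\cM}$ is homological. The others are the first
equations of an $\li$-morphism into the differential graded Lie algebra $\vX(\cM)$ with
differential $-[Q_{\cM},\,\cdot\,]$, in agreement with \cite[Prop.~1.5]{BZ}.
\end{ex}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and conventions}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{N-manifolds and Lie \texorpdfstring{$n$}{n}-algebroids}
The functions on an N-manifold $\cM$ with body $M$ form a graded commutative algebra
$C(\cM)$, concentrated in degrees $\ge0$, with degree zero part $\CM$. Vector fields are the
graded derivations of this algebra. A vector field is homological if it has degree $1$ and
square zero. A morphism of $Q$-manifolds is a map whose pull-back intertwines the
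homological vector fields.

A Lie $n$-algebroid is a finite rank graded vector bundle $A=A_0\oplus\dots\oplus A_{1-n}$
over $M$, with an anchor $\rho\colon A_0\to TM$ and an $\li$-algebra structure on
$\Gamma(A)$. The multibrackets are $\CM$-multilinear, apart from the Leibniz rule
$[a,fb]=f[a,b]+(\rho(a)f)b$ for $a\in\Gamma(A_0)$ and $b\in\Gamma(A)$. After d\'ecalage
they form the degree $1$ map $\ell\colon SL\to L$. The homological vector field $\QA$
appearing in the statement of the theorem is the one characterized by \eqref{eq:QA}, see
\cite[\S2]{SZ} and \cite[\S3.4]{BP}. We use this description only for $A$ itself.

\subsection{Curved morphisms}
By definition \cite[App.~A]{BZ}, a curved $\li$-morphism
$\Gamma(A)\rightsquigarrow\vX(\cM)$ is given, after d\'ecalage, by a degree $0$ linear map
$\phi\colon SL\to\vX(\cM)[1]$ such that for all $k\ge0$
\[
\sum_{I\sqcup J=\{1,\dots,k\}}\epsilon(I,J)\,\phi\bigl(\ell(s_I)s_J\bigr)
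=\frac12\sum_{I\sqcup J=\{1,\dots,k\}}\epsilon(I,J)\,\bigl\{\phi(s_I),\phi(s_J)\bigr\}.
\]
Here $\{X,X'\}=(-1)^{|X|}[X,X']$, with $|X|$ the degree in $\vX(\cM)$. The vector field
$\phi(s_I)$ has degree $|s_I|+1$, so this is the equation $E_\phi=0$ of
\S\ref{sec:actions}.

\begin{thebibliography}{99}

\bibitem{Ban} R.~Bandiera, \emph{Nonabelian higher derived brackets},
J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1304.4097.

\bibitem{BP} G.~Bonavolont\`a and N.~Poncin, \emph{On the category of Lie $n$-algebroids},
J. Geom. Phys. \textbf{73} (2013).

\bibitem{BZ} O.~Brahic and M.~Zambon, \emph{$L_\infty$-actions of Lie algebroids},
arXiv:1708.06415.

\bibitem{CJ} A.~S.~Cattaneo and S.~Jiang,
\emph{From $L_\infty$ algebroids to $L_\infty$ spaces: Part I}, arXiv:2606.24837.

\bibitem{FZ} Y.~Fr\'egier and M.~Zambon,
\emph{Simultaneous deformations of algebras and morphisms via derived brackets},
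arXiv:1301.4864.

\bibitem{Hue} J.~Huebschmann,
\emph{Multi derivation Maurer--Cartan algebras and sh-Lie--Rinehart algebras},
arXiv:1303.4665.

\bibitem{MZ} R.~Mehta and M.~Zambon, \emph{$L_\infty$-algebra actions},
Differential Geom. Appl. \textbf{30} (2012); arXiv:1202.2607.

\bibitem{SZ} Y.~Sheng and C.~Zhu, \emph{Higher extensions of Lie algebroids},
Commun. Contemp. Math. \textbf{19} (2017).

\bibitem{Vit} L.~Vitagliano, \emph{Representations of homotopy Lie--Rinehart algebras},
Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015); arXiv:1304.4353.

\bibitem{Vor1} Th.~Voronov, \emph{Higher derived brackets and homotopy algebras},
J. Pure Appl. Algebra \textbf{202} (2005); arXiv:math/0304038.

\bibitem{Vor2} Th.~Voronov, \emph{Higher derived brackets for arbitrary derivations},
arXiv:math/0412202.

\bibitem{Vor3} Th.~Voronov, \emph{Microformal geometry and homotopy algebras},
arXiv:1411.6720.

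\end{thebibliography}

\end{document}
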